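\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PQE}{\mathrm{PQE}}
\newcommand{\CP}{\mathrm{C}_{=}\mathrm{P}}
\newcommand{\CE}{\mathrm{C}_{=}\mathrm{EXP}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Safety}{\textsc{Safety}}

\title{\bfseries The Complexity of Recognizing Safe Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dichotomy theorem of Dalvi and Suciu (2012) divides unions of
conjunctive queries into safe ones, whose probability on a
tuple-independent database is computable in polynomial time, and unsafe
ones, for which this task is \#P-hard. The complexity of deciding whether
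a given query is safe was left open. We determine it, under the assumption
$\mathrm{FP}\ne\#\mathrm P$ that separates the two sides. Safety is
complete for the exponential exact counting class $\CE$, and is therefore
coNEXP-hard. This holds already for conjunctive queries with one relation
symbol and no constants. For every fixed bound $r\ge2$ on the arity,
safety is complete for $\NP\wedge\CP$, and it is $\CP$-complete on
hierarchical queries.

The upper bounds follow from a new criterion: a query is unsafe exactly
when its alternating sum over some small cube of databases, of an easily
recognized shape, is nonzero. The main lower bound expresses an
exponentially long computation as a signed count of independent sets, and
makes this count the coefficient of the only hard term of a short query.
\end{abstract}

\section{Introduction}

Let $D$ be a finite set of relational facts, each labeled with a rational
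probability. Keeping each fact independently with its probability gives a
random database. For a fixed Boolean query $Q$, the problem $\PQE(Q)$ asks
for
\[
 \Pr(Q)=\sum_{D'\subseteq D,\ D'\models Q}\
        \prod_{f\in D'}p_f\prod_{f\in D\setminus D'}(1-p_f).
\]
A conjunctive query (CQ) is an existentially quantified conjunction of
atoms, and a UCQ is a disjunction of CQs. Dalvi and Suciu~\cite{ds12}
proved that for every UCQ $Q$, the problem $\PQE(Q)$ is either solvable in
polynomial time or \#P-hard. The query is called \emph{safe} in the first
case and \emph{unsafe} in the second. We study the problem \Safety, whose
input is a UCQ and whose question is whether that UCQ is safe.

A system that evaluates probabilistic queries faces this question whenever
it chooses between exact inference and approximation. The same criterion
also governs the problem in which all probabilities are $0$, $1/2$ or
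$1$~\cite{ks21}. For a CQ in which no relation symbol is repeated, the test
is simple. Such a query is safe exactly when it is \emph{hierarchical},
meaning that for any two variables, the sets of atoms containing them are
nested or disjoint~\cite{ds07a}.

Repeated symbols make the criterion far more involved~\cite{ds07b,ds12}.
The procedure of~\cite{ds12} eliminates constants, splits relations
according to the order of their arguments, passes to conjunctive normal
form, and recurses on the elements of a lattice at which the M\"obius
function is nonzero. Its running time is superexponential in the query,
and the complexity of \Safety\ was left open; see also the
survey~\cite{suciu20}. We are not aware of an earlier completeness result
for this problem, with or without a bound on the arity.

The closest earlier work connects such questions with Euler
characteristics. Monet~\cite{monet20} showed that within one family of
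queries, which we call chain queries, safety is the vanishing of an Euler
characteristic. Roune and S\'aenz-de-Cabez\'on~\cite{rs13} proved that the
Euler characteristic of a simplicial complex is \#P-hard to compute. Our
easiest lower bound, $\CP$-hardness at arity two, is essentially a
combination of these two ideas. Focke, Goldberg, Roth and
\v{Z}ivn\'y~\cite{fgrz24} reduced from Euler characteristics to a different
recognition problem, which concerns counting the answers to a UCQ in
linear time.

Our upper bounds rely on extracting one term from a linear combination of
counting problems. Chen and Mengel~\cite{cm16} and Curticapean, Dell and
Marx~\cite{cdm17} developed this principle for homomorphism counts, using
products of structures. We use disjoint unions, and we must also control
the size of the structures that perform the extraction.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.15}
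\begin{tabular}{@{}lll@{}}
\toprule
Input & Hierarchical queries & All queries\\
\midrule
CQ without repeated symbols~\cite{ds07a} & always safe & P\\
\midrule
UCQ, arity at most $r$, fixed $r\ge2$ & $\CP$-complete & $(\NP\wedge\CP)$-complete\\
CQ, arity at most $r$, fixed $r\ge4$ & $\CP$-complete & $(\NP\wedge\CP)$-complete\\
CQ, one symbol, no constants & $\CE$-complete & $\CE$-complete\\
UCQ & $\CE$-complete & $\CE$-complete\\
\bottomrule
\end{tabular}
\caption{The complexity of \Safety. The last four rows are proved in this
paper.}
\label{tab:results}
\end{table}

\paragraph{Notation.}
We write $\ell$ for the length of a query and $r$ for its largest arity. A
UCQ is hierarchical if each of its disjuncts is. The \emph{gap} of a
nondeterministic machine on an input is the number of accepting paths
minus the number of rejecting paths~\cite{ffk94}. A language is in $\CP$
if it consists of the inputs on which some polynomial-time machine has gap
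zero. The class $\CE$ is defined in the same way with time $2^{\poly}$,
and it lies between coNEXP and EXPSPACE. The class $\NP\wedge\CP$ consists
of the intersections of a language in NP with a language in $\CP$.
Completeness refers to polynomial-time many-one reductions, and
\#P-hardness to Turing reductions.

We assume $\mathrm{FP}\ne\#\mathrm P$ throughout, since otherwise
$\PQE(Q)$ is tractable for every $Q$. Under this assumption, safety as
defined above coincides with the syntactic condition of~\cite{ds12}.

\paragraph{Our contributions.}
We classify \Safety\ in general and under each bound $r\ge2$ on the arity.

\begin{theorem}\label{thm:main}
\begin{enumerate}[label=(\alph*)]
\item \Safety\ is $\CE$-complete. It remains so on hierarchical CQs with
one relation symbol and no constants.
\item For every fixed $r\ge2$, \Safety\ on UCQs of arity at most $r$ is
$(\NP\wedge\CP)$-complete, and it is $\CP$-complete on the hierarchical
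ones. For $r\ge4$, both statements also hold for CQs.
\end{enumerate}
\end{theorem}

By part (a), safety can be decided in exponential space. It cannot be
decided in polynomial time, and it cannot be decided in time
$2^{\poly(\ell)}$ unless $\mathrm{EXP}=\mathrm{NEXP}$. Part (b) identifies
the arity as the source of the additional exponential.

Both upper bounds come from Theorem~\ref{thm:criterion}, which replaces
the recursive safety test by alternating sums of truth values of the
original query. Its proof uses the central hardness theorem
of~\cite{ds12}, stated as Theorem~\ref{thm:ds}; we do not reprove the
dichotomy.

Two finer questions are not answered here. For CQs of arity two or three
we prove the upper bounds of part (b), but not completeness. Also, the NP
part of our lower bound at bounded arity uses constants.
Table~\ref{tab:results} collects the results.

Section~\ref{sec:overview} gives the basic lemmas and outlines the proofs.
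Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of
part (a), and Section~\ref{sec:bounded} proves part (b). The supporting
lemmas that remain are proved in the appendix.

\section{Proof summaries}\label{sec:overview}

A query can be written as a linear combination of terms that are
multiplicative over disjoint unions. In this section we show that an
alternating sum over a cube of databases acts as a filter on these terms.

\subsection{The cube-sum rule}

Fix a finite set $C$ of values. We call its members \emph{named} and all
other values \emph{anonymous}. A fact is \emph{ground} if all its values
are named, and a database is \emph{free} if it has no ground fact. A
\emph{renaming} is a permutation of the anonymous values. For free
databases, $D\sqcup D'$ is the union of $D$ with a renamed copy of $D'$
that shares no anonymous value with $D$.

Consider a class of free databases that contains $\varnothing$ and is
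closed under renaming and $\sqcup$. A \emph{character} on this class is a
$\{0,1\}$-valued function $\chi$, invariant under renaming, with
\[
 \chi(\varnothing)=1,\qquad \chi(D\sqcup D')=\chi(D)\chi(D').
\]
A \emph{test} is a list $(B;M_1,\dots,M_k)$ of databases in the class. A
character \emph{passes} it if $\chi(B)=1$ and $\chi(M_j)=0$ for all $j$.
For $X\subseteq[k]$ we put $M_X=\bigsqcup_{j\in X}M_j$.

\begin{lemma}\label{lem:cube}
If $F=\sum_\chi c_\chi\chi$ is a finite linear combination of characters,
then
\[
 \Delta F(D):=\sum_{X\subseteq[k]}(-1)^{|X|}F(D\sqcup B\sqcup M_X)
 =\sum_{\chi\text{ passes}}c_\chi\,\chi(D).
\]
\end{lemma}
\begin{proof}
For one character the alternating sum is
$\chi(D)\chi(B)\prod_j(1-\chi(M_j))$.
\end{proof}

Short tests come from the usual halving argument for witness
sets~\cite{klrs96}.

\begin{lemma}\label{lem:isolate}
Let $\mathcal Y$ be a nonempty finite set of characters, any two of which
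differ on some member of a family $\mathcal H$. There is a test, assembled
from at most $\log_2|\mathcal Y|$ members of $\mathcal H$, that exactly
one character in $\mathcal Y$ passes.
\end{lemma}
\begin{proof}
Start with $B=\varnothing$ and $k=0$. While two characters pass, choose
$H\in\mathcal H$ on which they differ. Replacing $B$ by $B\sqcup H$ keeps
those with $\chi(H)=1$, and appending $H$ to the list keeps those with
$\chi(H)=0$. Both groups are nonempty, and we keep the smaller one.
\end{proof}

\subsection{Chain queries}\label{sec:chain}

The following family shows how cancellation decides safety. For $n\ge1$,
the \emph{chain} on the symbols $R,S_1,\dots,S_n,T$ has the \emph{links}
\[
 h_0=\exists y,z\ R(y)\wedge S_1(y,z),\qquad
 h_n=\exists y,z\ S_n(y,z)\wedge T(z),
\]
and $h_i=\exists y,z\ S_i(y,z)\wedge S_{i+1}(y,z)$ for $0<i<n$. Dalvi and
Suciu~\cite{ds12} proved that $\PQE(h_0\vee\dots\vee h_n)$ is \#P-hard for
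every $n\ge1$. For a Boolean function $\varphi$ of the set $X$ of true
links, put $e(\varphi)=\sum_X(-1)^{|X|}\varphi(X)$.

\begin{lemma}[Dalvi and Suciu~\cite{ds12}; Monet~\cite{monet20}]\label{lem:chain}
For monotone $\varphi$, the query $\varphi(h_0,\dots,h_n)$ is safe if and
only if $e(\varphi)=0$.
\end{lemma}
\begin{proof}
Expand $\varphi$ as a multilinear polynomial in the quantities $1-h_i$.
The full product has coefficient $e(\varphi)$, and its expectation is
\#P-hard. Every other product omits a link, and the links on the two sides
of the omitted one use disjoint symbols. The expectation of the left part
factors over the values of $y$ and, after conditioning on $R(y)$, over the
values of $z$. The right part is symmetric. Hence all the other
expectations are computable in polynomial time.
\end{proof}

Let $J$ be a graph on the vertices $0,\dots,n-1$, possibly with loops, and
define
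\[
 e(J)=\sum_{I\text{ independent in }J}(-1)^{|I|}.
\]
A vertex with a loop lies in no independent set. Take the chain on
$R,A_0,A'_0,\dots,A_{n-1},A'_{n-1},T$. Write $\lambda_v$ for the link
between $A_v$ and $A'_v$, and call the remaining links \emph{connectors}.
Let
\begin{equation}\label{eq:graphquery}
 Q_J=\bigvee_{h\text{ a connector}}h\ \vee
     \bigvee_{uv\in E(J)}(\lambda_u\wedge\lambda_v).
\end{equation}
This query is false exactly when the true links are the $\lambda_v$ of an
independent set. Its function $\varphi$ therefore has $e(\varphi)=-e(J)$,
and
\begin{equation}\label{eq:graphsafe}
 Q_J\text{ is safe}\iff e(J)=0 .
\end{equation}

\subsection{The approach}

For the upper bounds, we look for a witness that some hard term has a
nonzero coefficient. A term is hard for an immediate reason when a few of
its minimal zeros obstruct every way of splitting a database into
independent parts. Any other term with those minimal zeros is hard as
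well. It is thus enough to isolate \emph{some} such term, which
Lemma~\ref{lem:isolate} does with a short test. When no term is
immediately hard, we split the database and continue on facts with fewer
anonymous values. This happens at most $r$ times.

For the lower bound, we make the graph in~\eqref{eq:graphquery}
exponentially large by writing its vertices as binary words in the
arguments of two relations. Variables can also take values other than $0$
and $1$, which produces unwanted copies of parts of the chain. These
copies never touch $R$ or $T$, so they are easy. We then replace the
disjunction by a selector variable, and add guard atoms that satisfy all
the disjuncts that were not selected.

\subsection{Conventions}

Values are natural numbers, and a constant in a query denotes itself.
Conjunctions and disjunctions in queries are nonempty. A database uses
only the relation symbols of the query under discussion, and
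$Q(D)\in\{0,1\}$ is the truth value of $Q$ in $D$. A \emph{match} of a CQ
is an assignment that sends all its atoms to facts. The numbers of atoms,
symbols, variables and constants, as well as $r$, are at most $\ell$, and
we may assume $r\ge1$. In statements about $\PQE(Q)$, anything that
depends only on $Q$ counts as a constant.

\section{Finding a small witness for an unsafe query}\label{sec:upper}

This section proves the upper bound in Theorem~\ref{thm:main}(a). We first
describe the shape of the witnesses.

\paragraph{Keys.}
Two facts have the same \emph{type}, relative to $C$, if a renaming takes
one to the other. We write a type as a fact with placeholders for its
distinct anonymous values, and call the placeholders its \emph{slots}. For
example, if $c\in C$, then $U(\square_1,c,\square_2,\square_1)$ has two
slots. Different types have different slots.

A \emph{key} for a family of free databases is a set $\Sigma$ of slots
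with two properties.
\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item Every type that is not ground has a slot in $\Sigma$.
\item If a value fills a slot of $\Sigma$ in one fact of a member $M$ of
the family, then it fills a slot of $\Sigma$ in every fact of $M$.
\end{enumerate}
A family without a key is \emph{tangled}. For instance, $\{R(a),S(a,b)\}$
and $\{S(a,b),T(b)\}$ form a tangled family when $a\ne b$ are anonymous.
The first database excludes the second slot of $S(\square_1,\square_2)$,
and the second database excludes the first slot.

\begin{lemma}\label{lem:key}
Whether a finite list of databases is tangled can be decided in polynomial
time. A tangled family in which $N$ types occur has a tangled subfamily
with at most $rN$ members.
\end{lemma}
\begin{proof}
Types that do not occur can be ignored. Start with all slots of the other
types. Suppose that in some member a value fills a remaining slot $s$ in
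one fact, and fills no remaining slot in another fact. Then delete $s$,
and repeat. By induction, no key for the members used so far contains a
deleted slot. At the end the remaining slots satisfy (K2). If they satisfy
(K1), the family has a key. Otherwise the members used, at most one for
each slot, are already tangled.
\end{proof}

A \emph{tangled cube} for $Q$ consists of a finite set $C$ containing the
constants of $Q$, a set $G$ of ground facts, free databases
$B_0,M_1,\dots,M_k$, and a number $t\le k$ such that $M_1,\dots,M_t$ is
tangled. Its \emph{base} and its \emph{sum} are
\[
 B=B_0\sqcup\bigsqcup_{j\le t}\ \bigsqcup_{f\in M_j}(M_j\setminus\{f\}),
 \qquad
 \sum_{X\subseteq[k]}(-1)^{|X|}\,Q\bigl(G\cup(B\sqcup M_X)\bigr).
\]
Its size is the length of its encoding.

\begin{theorem}\label{thm:criterion}
A UCQ is unsafe if and only if it has a tangled cube with nonzero sum. In
that case it has one of size $2^{\poly(\ell)}$, and one of size
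$\ell^{O(r)}$ if it is hierarchical.
\end{theorem}

\paragraph{Expanding a query into terms.}
A \emph{context} for $Q$ is a triple $(C,G,\Theta)$, where $C$ and $G$ are
as above and $\Theta$ is a set of types that are not ground. A
$\Theta$-database is one whose facts have types in $\Theta$. The function
of the context is
\[
 F(D)=Q(G\cup D)\qquad\text{for $\Theta$-databases $D$}.
\]
A named value is \emph{active} if it occurs in a type in $\Theta$.

A \emph{pattern} is a nonempty $\Theta$-database with at most $\ell$ facts
that is connected through shared anonymous values. We write $H\to D$ if
some map on values fixes $C$ and sends every fact of $H$ to a fact of $D$
of the same type. For a set $\mathcal S$ of patterns, let
$\chi_{\mathcal S}(D)=1$ if there is no $H\in\mathcal S$ with $H\to D$,
and let it be $0$ otherwise. The image of a pattern is connected, so
$\chi_{\mathcal S}$ is a character.

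A \emph{minimal zero} of $\chi_{\mathcal S}$ is an inclusion-minimal
database on which it vanishes. It is the image of a pattern, and hence is
a pattern. The character vanishes exactly on the databases containing a
minimal zero. In particular, two distinct characters of this form differ
on a pattern.

\begin{lemma}\label{lem:expand}
In a context with $a$ active values, $F$ is an integer combination of at
most $2^m$ characters $\chi_{\mathcal S}$, where
$m=(\ell(a+\ell r)^r)^\ell$. If $Q$ is hierarchical, one may take
$m=\ell(a+1)^r$.
\end{lemma}
\begin{proof}
Suppose that $F(D)=1$, and that every pattern that maps to $D$ maps to
$D'$. A match in $G\cup D$ uses at most $\ell$ facts of $D$. Their
connected components are patterns, and so they map to $D'$. These maps fix
$C$ and act on disjoint sets of anonymous values, so they combine to give
a match in $G\cup D'$. Hence $F(D)$ is determined by the bits
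$\chi_{\{H\}}(D)$.

Up to renaming, the anonymous values of a pattern come from a fixed set of
$\ell r$ values, so there are at most $m$ such bits. Write $F$ as a
multilinear polynomial in them, and use
$\chi_{\mathcal S}\chi_{\mathcal S'}=\chi_{\mathcal S\cup\mathcal S'}$.
Appendix~\ref{app:forest} gives the smaller set of bits for hierarchical
queries.
\end{proof}

After collecting equal characters, we call those with nonzero coefficient
the \emph{terms} of the context. It is important that the bound on their
number does not involve $G$ or the inactive values. The next lemma is
derived from the hardness theorem of~\cite{ds12} in
Appendix~\ref{app:ds}.

\begin{lemma}\label{lem:tangled}
If the minimal zeros of $\chi_{\mathcal S}$ form a tangled family, then
computing the expectation of $\chi_{\mathcal S}$ on probabilistic
$\Theta$-databases is \#P-hard.
\end{lemma}

\paragraph{Building the cube.}

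\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose first that a tangled cube has nonzero sum. Take its $C$ and $G$,
and let $\Theta$ contain all types that are not ground. By
Lemma~\ref{lem:cube} with $D=\varnothing$, some term $\chi$ passes
$(B;M_1,\dots,M_k)$. For $j\le t$ we then have $\chi(M_j)=0$ and
$\chi(M_j\setminus\{f\})=1$ for all $f\in M_j$. Thus $M_1,\dots,M_t$ are
minimal zeros of $\chi$. Among the terms that have these minimal zeros,
and indeed among all terms, we can single out $\chi$: for each other term,
add to a test a pattern on which it differs from $\chi$. For this test,
$\Delta F=c_\chi\chi$. The expectation of $\Delta F$ is a signed sum of
constantly many instances of $\PQE(Q)$, each obtained by adding facts of
probability one. By Lemma~\ref{lem:tangled}, $Q$ is unsafe.

For the converse, call a function \emph{easy} on a class of databases if
its expectation there is computable in polynomial time, and \emph{hard}
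otherwise. A context is hard if its function is. Its \emph{width} $w$ is
the largest number of slots of a type in $\Theta$. A hard context has
$\Theta\ne\varnothing$, and so $w\ge1$.

Let $Q$ be unsafe. Start with $C$ equal to its set of constants, and with
all types that are not ground. There are constantly many ground facts, and
we can condition on which of them are present. Hence some $G$ gives a hard
context. We shall maintain a hard context with $a+w\le2\ell$, where $a$ is
the number of active values. Put $N=\ell(3\ell)^r$. This bounds the number
of types, ground or not, whose named values lie in a given set of size
$2\ell$. Let $m$ be the bound of Lemma~\ref{lem:expand} for $a=2\ell$.

\emph{Case 1: the minimal zeros of some term are tangled.}
By Lemma~\ref{lem:key}, choose tangled minimal zeros $M_1,\dots,M_t$ of
this term, with $t\le rN$. The term passes the test that has these blocks
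and the base $\bigsqcup_{j,f}(M_j\setminus\{f\})$. Apply
Lemma~\ref{lem:isolate} to the set of all terms that pass. This adds at
most $m$ patterns to the test, after which exactly one term $\chi$ passes.
Together with $C$ and $G$, we have a tangled cube with sum
$\Delta F(\varnothing)=c_\chi\ne0$.

\emph{Case 2: the minimal zeros of each term have a key.}
At least one term is hard. Apply Lemma~\ref{lem:isolate} to the set of
hard terms. We obtain a test $(B;M_1,\dots,M_k)$ with at most $m\ell$
facts, and a hard term $\chi$, such that
\begin{equation}\label{eq:onehard}
 \Delta F=c_\chi\chi+\text{a combination of easy terms}.
\end{equation}
Let $\Sigma$ be a key for the minimal zeros of $\chi$. For a fact $f$, let
$K(f)$ be the set of values in its slots from $\Sigma$. By (K1) this set
is nonempty, and by (K2) it is the same for all facts of a minimal zero.
Therefore
\[
 \chi(D)=\prod_K\chi(D_K),\qquad D_K=\{f\in D:K(f)=K\}.
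\]
The factors are independent, and up to renaming there are at most $w$
choices of $K$. So for some fixed nonempty $K$, the term $\chi$ is hard on
databases with $D=D_K$. Easy terms stay easy on this subclass. By
\eqref{eq:onehard}, $\Delta F$ is hard on it, and hence so is
$F(\,\cdot\sqcup B\sqcup M_X)$ for some $X$.

Let $E$ be a copy of $B\sqcup M_X$ that avoids $K$, and let $C'$ consist
of $C$, $K$ and the values of $E$. By a renaming that fixes $K$, we may
assume that the input avoids the anonymous values of $E$. The facts still
allowed in the input are those that avoid these values, have a type in
$\Theta$, and satisfy $K(f)=K$. This set of facts is a union of types
relative to $C'$. Let $\Theta'$ be those of them that are not ground. The
allowed facts that are ground relative to $C'$ use only $K$ and the old
active values, so there are at most $N$ of them. Conditioning on them
gives a subset $G'$ for which
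\[
 (C',\ G\cup E\cup G',\ \Theta')
\]
is a hard context. Its width is at most $w-|K|$, and it has at most
$a+|K|$ active values. The invariant is preserved.

The width decreases in Case 2, so Case 1 occurs after fewer than $r$
steps. Each step adds at most $m\ell+N$ ground facts. The final cube
therefore has size polynomial in $\ell$, $m$ and $N$, after its values
outside $Q$ are renumbered. This gives both size bounds.
\end{proof}

\paragraph{Testing all cubes at once.}

\begin{proof}[Proof of membership in Theorem~\ref{thm:main}(a)]
Let $\Phi(Q)$ be the total, over all encodings of tangled cubes within the
bound $2^{\poly(\ell)}$, of the \emph{square} of the sum of the cube. By
Theorem~\ref{thm:criterion}, $Q$ is safe exactly when $\Phi(Q)=0$.

A machine with gap $\Phi(Q)$ guesses an encoding and checks it using
Lemma~\ref{lem:key}. It then guesses $X,X'\subseteq[k]$ and evaluates $Q$
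on the two corresponding databases. Trying every assignment takes time
$(2^{\poly(\ell)})^\ell=2^{\poly(\ell)}$. If the encoding is valid and $Q$
holds in both databases, the machine accepts when $|X|+|X'|$ is even and
rejects otherwise. In every other case it branches into one accepting and
one rejecting path.
\end{proof}

\section{Safety is hard to decide, even without unions}\label{sec:lower}

The hardness proof has three steps. We turn a computation into a
succinctly described graph, the graph into a UCQ, and the UCQ into a CQ.

\paragraph{The compiler.}
Succinct descriptions commonly raise complexity by an
exponential~\cite{py86}. We need a description weak enough for a query to
imitate. A \emph{template} is a pair $(p,p')$ of words in $\{0,1,*\}^n$
whose stars occupy the same positions. Write $p[x]$ for the result of
filling the stars with the entries of $x$. A list of templates describes
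the graph on $\{0,1\}^n$ whose edges are the pairs $\{p[x],p'[x]\}$ with
$x$ binary. A template with $p=p'$ describes loops.

\begin{lemma}\label{lem:compiler}
Fix a nondeterministic one-tape machine. Suppose that on input $\omega$
every path halts in fewer than $2^b$ steps and stays within the cells
$0,\dots,2^b-1$, where $b\ge1$ and $|\omega|<2^b$. In time
$\poly(b,|\omega|)$ one can construct templates of length $2b+O(1)$ that
describe a graph $J$ for which $e(J)$ is the gap of the machine on
$\omega$.
\end{lemma}

The proof is in Appendix~\ref{app:compiler}.

\paragraph{An exponentially long chain.}

\begin{lemma}\label{lem:longchain}
Given templates describing a graph $J$, one can construct in polynomial
time a hierarchical UCQ that is safe if and only if $e(J)=0$. Each of its
disjuncts, taken alone, is safe.
\end{lemma}
\begin{proof}
Use unary symbols $R,T$ and symbols $A,A'$ of arity $n+2$. The query $Q$
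has the following disjuncts, in which all variables are quantified and $x$
is a tuple of distinct variables of the appropriate length:
\begin{align}
 &R(y)\wedge A(0^n,y,z),\qquad A'(1^n,y,z)\wedge T(z),\label{eq:ends}\\
 &A'(x01^j,y,z)\wedge A(x10^j,y,z)\qquad(0\le j<n),\label{eq:succ}\\
 &A(p[x],y,z)\wedge A'(p[x],y,z)\wedge A(p'[x],y',z')\wedge A'(p'[x],y',z').
 \label{eq:edges}
\end{align}
There is one disjunct~\eqref{eq:edges} for each template. All disjuncts
are hierarchical.

The \emph{index} of a fact of $A$ or $A'$ is the tuple of its first $n$
entries. Its \emph{shape} is obtained from the index by replacing every
$0$ and $1$ with a blank. The facts used by one match of \eqref{eq:succ}
or \eqref{eq:edges} have the same shape, because the variables of $x$
occupy the same positions in every atom. Assign the facts of $R$ and $T$
to the all-blank shape. Then $Q$ is a disjunction of independent events,
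one for each shape occurring in the input.

For the all-blank shape, read indices as binary numbers and put
$A_v=A(v,\cdot,\cdot)$ and $A'_v=A'(v,\cdot,\cdot)$. The disjuncts
\eqref{eq:ends} and \eqref{eq:succ} give exactly the connectors, so the
event is the query $Q_J$ of~\eqref{eq:graphquery}.

Any other shape has at most $2^n$ indices, and \eqref{eq:ends} does not
apply to it. Its event is a Boolean combination of constantly many
statements of the following form: some pair $(y,z)$ lies in both of two
specified relations $A(v,\cdot,\cdot)$ and $A'(v',\cdot,\cdot)$. The
probability that all statements in a given set fail is a product over
pairs $(y,z)$, with at most $2^{n+1}$ facts involved in each factor.
Inclusion--exclusion now gives the probability of the event in polynomial
time.

Thus $\PQE(Q)$ reduces to $\PQE(Q_J)$. The converse reduction uses inputs
with only the all-blank shape, so \eqref{eq:graphsafe} proves the first
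claim. For a single disjunct \eqref{eq:succ} or \eqref{eq:edges}, the
preceding paragraph applies to every shape. A disjunct~\eqref{eq:ends} is
one link of a chain, and is safe by Lemma~\ref{lem:chain}.
\end{proof}

\paragraph{Removing the union.}
Conjoining the disjuncts would change the coefficient that we have just
arranged. We instead evaluate disjunct $i$ on a slice of the database that
moves along a line in direction $i$ as a selector varies. The lines meet
in one point, and the slice at that point carries the original union.

\begin{lemma}\label{lem:union}
Let $Q=q_1\vee\dots\vee q_d$, where every $q_i$ is safe. One can construct
in polynomial time a CQ $Q^*$, with one relation symbol and no constants,
that is safe if and only if $Q$ is. If $Q$ is hierarchical, so is $Q^*$.
\end{lemma}
\begin{proof}
Choose a distinct constant $c_R$ for each symbol $R$. Replace every atom
$R(t)$ by $U(c_R,t,c_R,\dots,c_R)$, padded to a common arity. This only
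re-encodes the facts, so it preserves the safety of $Q$ and of each $q_i$.
Repeat disjuncts until $d\ge2$ and all constants are among $d$ distinct
values $c_1,\dots,c_d$. Give the disjuncts disjoint sets of variables.

Introduce variables $x=(x_1,\dots,x_d)$ and $u$, and write
$x[i\leftarrow v]$ for $x$ with its $i$th entry replaced by $v$. For an
atom $U(t)$ of $q_i$, obtain $t'$ by replacing each $c_j$ with $x_j$.
Obtain $t''$ from $t'$ by replacing every variable of $q_i$ with $x_1$.
For each such atom, $Q^*$ has the \emph{main atom} and the \emph{guards}
\[
 W(x,\ x[i\leftarrow u],\ t'),\qquad
 W(x,\ x[i\leftarrow x_j],\ t'')\quad(j\ne i).
\]
The variables of $x$ occur in all atoms, $u$ occurs in exactly the main
atoms, and the variables of $q_i$ occur only in its own main atoms. So the
construction preserves being hierarchical.

Fix a value $a$ of $x$. The resulting event $Q^*_a$ depends only on facts
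whose first block is $a$. These events are independent, and only blocks
occurring in the input matter. Let $\gamma_a$ be the event that all guard
facts for $a$ are present.

Suppose that $a_i=a_j$ with $i\ne j$. Set $u=a_j$, and set all variables
of the disjuncts to $a_1$. For $k\ne j$, the main atoms of $q_k$ become
its guards with second block $a[k\leftarrow a_j]$. Those of $q_j$ become
its guards with second block $a[j\leftarrow a_i]$. Hence
$Q^*_a=\gamma_a$, whose probability is easy to compute.

Now suppose that the entries of $a$ are distinct. For a query $q$ and a
tuple $s$, let $q\langle s\rangle$ be $q$ evaluated on the relation
$W(a,s,\cdot)$, with each $c_j$ read as $a_j$. When $\gamma_a$ holds and
$u=a_j$, the guards satisfy the main atoms of every $q_i$ with $i\ne j$,
and $q_j\langle a\rangle$ remains. Consequently,
\begin{equation}\label{eq:slices}
 Q^*_a=\gamma_a\wedge\Bigl(Q\langle a\rangle\vee
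   \bigvee_{b\notin\{a_1,\dots,a_d\}}\ \bigwedge_{i=1}^d
   q_i\langle a[i\leftarrow b]\rangle\Bigr).
\end{equation}
The tuples $a[i\leftarrow b]$ with $b\ne a_i$ are pairwise distinct and
differ from $a$. So $\gamma_a$, $Q\langle a\rangle$ and all the events
$q_i\langle a[i\leftarrow b]\rangle$ in~\eqref{eq:slices} use disjoint
sets of facts. Since every $q_i$ is safe, $\PQE(Q^*)$ reduces to
$\PQE(Q)$.

For the converse, put $c=(c_1,\dots,c_d)$. Place an input for $Q$ in
$W(c,c,\cdot)$ and add the guard facts for $c$ with probability one. By
\eqref{eq:slices}, $\Pr(Q^*)=\Pr(Q)$.
\end{proof}

\paragraph{The reduction.}

\begin{proof}[Proof of hardness in Theorem~\ref{thm:main}(a)]
Take a language in $\CE$. The standard simulation on one tape preserves
the numbers of accepting and rejecting paths, so Lemma~\ref{lem:compiler}
applies with $b=\poly(|\omega|)$. It gives templates with $e(J)=0$ exactly
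when $\omega$ is in the language. Apply Lemma~\ref{lem:longchain} and then
Lemma~\ref{lem:union}.
\end{proof}

\section{Bounded arity}\label{sec:bounded}

The queries of Section~\ref{sec:lower} have large arity. We now fix $r$
and prove Theorem~\ref{thm:main}(b).

\paragraph{The upper bound.}
A \emph{reduct} of $Q$ is an equivalent UCQ obtained by deleting disjuncts
and atoms. That safe queries must be hierarchical after minimization is a
familiar feature of the dichotomy~\cite{ds07b,ds12}. We prove the form we
need, with constants allowed, in Appendix~\ref{app:reduct}.

\begin{lemma}\label{lem:reduct}
Every safe UCQ has a hierarchical reduct.
\end{lemma}

For a hierarchical query, Theorem~\ref{thm:criterion} gives cubes of
polynomial size. Such a query can also be evaluated on a database $D$ in
time $(\ell+|D|)^{O(r)}$ (Appendix~\ref{app:forest}). The machine at the
end of Section~\ref{sec:upper} therefore runs in polynomial time, and this
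proves membership in $\CP$.

For arbitrary queries, let $L_1$ consist of those with a hierarchical
reduct. Equivalence of UCQs is certified by homomorphisms between their
disjuncts~\cite{cm77,sy80}, so $L_1\in\NP$. Consider a machine that
guesses a hierarchical reduct and such a certificate. It produces gap zero
if the guess is invalid, and otherwise runs the preceding machine on the
reduct. Let $L_2\in\CP$ be the set of inputs with total gap zero. A valid
guess contributes zero if $Q$ is safe and a positive number if it is not.
By Lemma~\ref{lem:reduct}, the safe queries are exactly $L_1\cap L_2$.

\paragraph{Unions of arity two.}
For a polynomial-time machine, Lemma~\ref{lem:compiler} applies with
$b=O(\log|\omega|)$, and we can list the graph $J$ explicitly. The query
$Q_J$ is hierarchical and has arity two. Hence \eqref{eq:graphsafe} proves
$\CP$-hardness.

\paragraph{Conjunctive queries of arity four.}
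Delete the vertices with loops from the same graph. This preserves $e(J)$,
and the construction in Appendix~\ref{app:compiler} leaves at least one
edge. Regard its vertex set $V$ as a set of constants, and call $(u,v)$ an
\emph{arc} if $uv$ is an edge. Put
\[
 \lambda_{uv}=\exists y,z\ A(u,v,y,z)\wedge A'(u,v,y,z).
\]
List the arcs, and form a chain from $R$ to $T$ that passes through
$A(u,v,\cdot,\cdot)$ and $A'(u,v,\cdot,\cdot)$ for each arc in turn. Let
$\kappa$ be the conjunction of its links other than the $\lambda_{uv}$.
Let $\gamma$ be the conjunction of the facts $A(u,v,u,u)$ and
$A'(u,v,u,u)$ over all $(u,v)\in V^2$ that are not arcs. With separate
variables for each link,
\[
 \gamma\wedge\kappa\wedge\exists x\bigwedge_{v\in V}(\lambda_{xv}\wedge\lambda_{vx})
\]
is a hierarchical CQ of arity four.

Given $\gamma$, the choices $x\in V$ yield the event $\psi$ that, for some
vertex, the links of all arcs touching it are true. The choices
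$x\notin V$ yield an event $Z$. The links in $Z$ use pairwise disjoint
sets of facts, which are also disjoint from those of $\gamma$ and of the
chain. Thus $\Pr(Z)$ is computable in polynomial time, and the query has
probability
\[
 \Pr(\gamma)\bigl(\Pr(Z)\Pr(\kappa)+(1-\Pr(Z))\Pr(\kappa\wedge\psi)\bigr).
\]
The query $\kappa$ ignores a link, so it is safe by
Lemma~\ref{lem:chain}. We can also arrange $\Pr(\gamma)=1$ and $\Pr(Z)=0$.
Hence our CQ is safe exactly when $e(\kappa\wedge\psi)=0$. Now
\[
 1-\psi=\sum_{U\subseteq V}(-1)^{|U|}
        \prod_{(u,v)\text{ an arc touching }U}\lambda_{uv}.
\]
The alternating sum cancels every product that omits an arc, which leaves
the vertex covers $U$. Their complements are the independent sets, so
$e(\kappa\wedge\psi)=\pm e(J)$. This proves $\CP$-hardness for CQs.

\paragraph{Adding an NP condition.}
For a graph $J'$ without loops, take a new binary symbol $P$ and the CQ
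\[
 \bigwedge_{uv\in E(J')}P(x_u,x_v)\ \wedge
 \bigwedge_{i\ne j\in\{1,2,3\}}P(i,j).
\]
If $J'$ is $3$-colorable, this query is equivalent to its six facts, and
is safe. Conversely, if it is safe, it has a hierarchical reduct. The
edges that remain in the reduct contain no triangle and no path with three
edges, so they form disjoint stars. The reduct therefore holds in the
database of six facts. So does the whole query, and $J'$ is $3$-colorable.

Finally, combine this query with the $\CP$-hard query, by disjunction at
arity two and by conjunction at arity four. The two parts use disjoint
symbols, so they are independent. Either part can be made certainly false
or certainly true. Hence the combination is safe exactly when both parts
are. This proves hardness for $\NP\wedge\CP$ and completes the proof of
Theorem~\ref{thm:main}.\qed

\clearpage
\appendix
\begin{center}{\Large\bfseries Appendix}\end{center}
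\noindent
The three parts below supply the remaining proofs.

\begin{center}\small
\begin{tabular}{@{}ll@{}}
\toprule
Appendix & Contents\\
\midrule
A & hardness of a term whose minimal zeros are tangled\\
B & expansion and evaluation of hierarchical queries; hierarchical reducts\\
C & the compiler from machines to templates\\
\bottomrule
\end{tabular}
\end{center}

\section{Hardness of tangled terms}\label{app:ds}

We first state the result of~\cite{ds12} that we use. Consider CQs without
constants or atoms of arity zero. Such a CQ is \emph{connected} if its
atoms are connected through shared variables. It is \emph{ranked} if its
variables can be ordered so that the arguments of each atom strictly
increase. A database is ranked if the values of each fact strictly
increase. A union is \emph{minimized} if no disjunct or atom can be
deleted without changing its meaning. A \emph{separator} is a choice of
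one position for each symbol, such that every disjunct has a variable
occupying the chosen position in all of its atoms.

\begin{theorem}[Dalvi and Suciu~\cite{ds12}]\label{thm:ds}
If a minimized union of connected ranked CQs has no separator, then
computing its probability on ranked probabilistic databases is \#P-hard.
\end{theorem}

This is the case in which the algorithm of~\cite{ds12} fails without
further recursion. That algorithm first splits a union into parts with
disjoint sets of symbols. If the union has no separator, then one part has
none, and the other parts can be made false by leaving their relations
empty.

\begin{proof}[Proof of Lemma~\ref{lem:tangled}]
We use the ranking transformation of~\cite{ds12}. For each
$\tau\in\Theta$ and each linear order $\prec$ of its slots, introduce a
symbol $R_{\tau,\prec}$ with one position for each slot. A fact $f$ of
type $\tau$ orders its slots by the values that fill them. If this order
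is $\prec$, encode $f$ as the fact $\hat f$ of $R_{\tau,\prec}$ that lists
its anonymous values in increasing order. This is a bijection between
facts with types in $\Theta$ and ranked facts on anonymous values. Every
ranked database can be shifted to use only anonymous values.

For each $H\in\mathcal S$ and each linear order of its anonymous values,
encode $H$ using that order, and regard its anonymous values as variables.
This gives finitely many connected ranked CQs up to renaming. Let $\hat Q$
be their union. We claim that
\begin{equation}\label{eq:ranking}
 \hat Q(\hat D)=1-\chi_{\mathcal S}(D).
\end{equation}
A match in $\hat D$ preserves symbols, so it witnesses $H\to D$.
Conversely, given a map witnessing $H\to D$, order the anonymous values of
$H$ by their images, breaking ties arbitrarily. Tied values share no fact,
because types are preserved. The map is then a match of the corresponding
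disjunct, which proves~\eqref{eq:ranking}.

Minimize $\hat Q$. Each remaining disjunct is a homomorphic image of an
original one and a subset of its atoms, so it is still connected and
ranked. Suppose that there is a separator, extended arbitrarily to unused
symbols. The chosen position of $R_{\tau,\prec}$ corresponds to a slot
$s(\tau,\prec)$ of $\tau$. Let $\Sigma$ contain all these slots, and all
slots of types outside $\Theta$. Then (K1) holds.

To check (K2), let $M$ be a minimal zero, and let a value $v$ fill
$s(\tau,\prec)$ in $f\in M$. Rename $M$ so that $f$ induces the order
$\prec$. By \eqref{eq:ranking}, some disjunct has a match in $\hat M$, and
by minimality this match uses every fact. The separator variable of the
disjunct is sent to $v$, since $v$ occupies the chosen position of
$\hat f$. So $v$ occupies the chosen position in every fact of $\hat M$,
and it fills a slot of $\Sigma$ in every fact of $M$.

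Thus $\Sigma$ is a key, contrary to the hypothesis. There is no separator,
and Theorem~\ref{thm:ds} together with \eqref{eq:ranking} proves the
lemma.
\end{proof}

\section{Proofs for hierarchical queries}

\subsection{The forest of variables}\label{app:forest}

In a hierarchical CQ, list the variables by decreasing number of atoms
containing them. Call $u$ an ancestor of $v$ if it comes earlier and the
two share an atom. Every atom containing $v$ then contains $u$. This
relation is transitive, and the ancestors of a variable form a chain, so
it defines a forest. The variables of an atom are its last variable $v$
and the ancestors of $v$; we say that the atom \emph{ends} at $v$. In
particular, each variable has fewer than $r$ ancestors.

For an assignment $\alpha$ to the ancestors of $v$, let $q_{v,\alpha}$ be
the CQ formed by the atoms containing $v$, with $\alpha$ substituted. Let
$\alpha b$ extend $\alpha$ by $v\mapsto b$, and let $\theta_{v,\alpha b}$
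be the conjunction of the atoms ending at $v$ under this assignment. Then
\begin{equation}\label{eq:forest}
 q_{v,\alpha}=\bigvee_b\Bigl(\theta_{v,\alpha b}\wedge
      \bigwedge_{v'\text{ a child of }v}q_{v',\alpha b}\Bigr).
\end{equation}
The whole CQ is the conjunction of its atoms without variables and the
queries $q_{v,\varnothing}$ at the roots. Dynamic programming
with~\eqref{eq:forest} evaluates it on $D$ in time $(\ell+|D|)^{O(r)}$.

\begin{proof}[Proof of the hierarchical case of Lemma~\ref{lem:expand}]
For $\alpha$ with values in $C$, let $P_{v,\alpha}(D)$ indicate that
$q_{v,\alpha}$ has a match in $G\cup D$ sending $v$ to an anonymous value.
All facts of such a match contain that value. They therefore lie in $D$
and form a pattern. The property is preserved by $\to$, so
$P_{v,\alpha}=1-\chi_{\mathcal S}$, where $\mathcal S$ is the set of
patterns that have it. These facts also contain all values of $\alpha$, so
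$P_{v,\alpha}$ is identically zero unless those values are active. Over
all disjuncts, at most $\ell(a+1)^r$ of these functions are nonzero.

In~\eqref{eq:forest}, the anonymous values of $b$ contribute
$P_{v,\alpha}$. For $b\in C$, the truth of $\theta_{v,\alpha b}$ depends
only on $G$. By induction from the leaves, $F$ is a Boolean function of
the $P_{v,\alpha}$. Its multilinear expansion in the characters
$1-P_{v,\alpha}$ proves the claim.
\end{proof}

\subsection{Hierarchical reducts}\label{app:reduct}

\begin{proof}[Proof of Lemma~\ref{lem:reduct}]
Delete disjuncts and atoms for as long as equivalence is preserved, and
call the result $Q$. Let $q$ be a disjunct, and let $D_q$ be its set of
atoms with the variables read as distinct new values. No other disjunct
has a match in $D_q$, since $q$ would then be redundant. Every match of
$q$ in $D_q$ uses all facts, since otherwise an atom would be redundant.
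Such a match consequently permutes the variables.

Suppose that the sets of atoms of two variables $x,y$ of $q$ intersect,
and that neither contains the other. Let $C$ consist of the constants of
$Q$ and the other variables of $q$. Split $D_q$ into its ground part $G$
and its free part $M$. The family $\{M\}$ is tangled. Indeed, a fact
containing $x$ but not $y$ has a single slot, which every key must
contain, while $x$ is missing from another fact of $M$.

Take the tangled cube with $k=t=1$, block $M$ and base
$B=\bigsqcup_{f\in M}(M\setminus\{f\})$. Clearly
$Q(G\cup(B\sqcup M))=1$. Suppose that $Q$ also has a match in $G\cup B$.
Identifying all copies of $x$, and all copies of $y$, gives a match in
$D_q$. This is a match of $q$ that permutes the variables and uses every
fact. The original match therefore uses exactly one copy of $x$, exactly
one copy of $y$, and a copy of every fact of $M$. Some fact contains both
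$x$ and $y$, so their copies lie in the same summand $M\setminus\{f\}$.
But the copy of $f$ contains one of them, and so it would lie in that
summand too. This is impossible.

Hence $Q(G\cup B)=0$ and the cube has sum $-1$. By
Theorem~\ref{thm:criterion}, $Q$ is unsafe.
\end{proof}

\section{Details of the compiler}\label{app:compiler}

We encode a computation tableau by independent sets. One extra vertex in
each clique cancels the sets that leave a position unlabeled. This device
goes back to Faben's triangle~\cite{faben2008}, which Sheshadri and
Smirnov~\cite{ss26} use to compile parity sums into positive $2$CNF. We
use it with signs over the integers, in the manner of~\cite{rs13}, and
keep the graph regular enough to be described by templates.

\begin{proof}[Proof of Lemma~\ref{lem:compiler}]
We may assume that the initial state is not halting. Give each halting
state one idle transition for each tape symbol, so that every path extends
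uniquely to $2^b$ configurations.

A \emph{mark} is either a tape symbol, for a cell without the head, or a
transition, for a cell at which the head is about to apply it. The
\emph{content} of a mark is its current tape symbol, together with the
current state if the head is present. The next content of a cell is a
fixed function of its mark and those of its two neighbors. We define this
function arbitrarily on triples with more than one head.

A \emph{label} is a triple of marks. A labeling of the positions
$(i,j)\in\{0,\dots,2^b-1\}^2$ is valid under the following conditions.
\begin{enumerate}
\item In row $0$, the middle marks have the contents of the initial
configuration. The left marks in the first column and the right marks in
the last column are blank.
\item The last two marks at $(i,j)$ equal the first two marks at
$(i,j+1)$.
\item The middle mark at $(i+1,j)$ has the content determined by the label
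at $(i,j)$.
\end{enumerate}
By induction on the rows, valid labelings correspond bijectively to
computation paths. Call a label \emph{negative} if its middle mark is a
transition from a nonhalting state to a rejecting state. A rejecting path
has exactly one negative label, and an accepting path has none.

At each position, create a vertex for every label and three more vertices
$\eta,s,s'$. Make the label vertices and $\eta$ a clique. Join $s$ to
$s'$, and join both to the labels of this position that are not negative.
Put a loop on each label that violates condition 1. Join two labels at
adjacent positions if they violate condition 2 or 3. Finally, pad each
position with looped vertices until it has $2^c$ vertices, for a constant
$c$.

To compute $e(J)$, fix the label vertices of an independent set and sum
over the remaining vertices. At a position without a label, $\eta$ is
unconstrained and contributes $1-1=0$. Only valid labelings survive. Their
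labels contribute $(-1)^{4^b}=1$, and every $\eta$ is excluded. The pair
$s,s'$ contributes $1-2=-1$ at a negative label, and $1$ at any other
label. Hence $e(J)$ is the gap.

It remains to give the templates. Name each vertex by the binary
expansions of $i$ and $j$ followed by $c$ bits. Edges within a position,
and the padding loops, need constantly many templates with stars in all
bits of $i$ and $j$. Consecutive numbers are exactly the pairs
$(x01^h,x10^h)$ with $0\le h<b$, so conditions 2 and 3 need $O(b)$
templates. The two boundary columns need constantly many. In row $0$, we
treat the first $|\omega|+1$ columns individually. The remaining columns
are blank, and they form a union of at most $b$ sets, each specified by a
binary prefix. In total there are $O(b+|\omega|)$ templates.
\end{proof}

\section*{AI methodology}
The arguments and the text were produced by an AI system. The proofs have
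not been checked by computer.

\end{document}
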